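\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\spnewtheorem{mylemma}[theorem]{Lemma}{\bf}{\it}
\spnewtheorem{myprop}[theorem]{Proposition}{\bf}{\it}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\mainmatter
\title{Counting Swap Briberies with Few Candidates: Single-Exponential Algorithms and\\ a Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\sc Swap Bribery}, voters charge for exchanging adjacent candidates in their rankings, and a briber wants a preferred candidate to win. The number of successful briberies tells us how likely this candidate is to win when the votes are noisy. Deciding whether a successful bribery exists is fixed-parameter tractable in the number $m$ of candidates. For counting, this was left open even for plurality with unit costs.

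We show that if the costs do not depend on the voter, then the briberies within a unary budget can be counted in time $2^{O(m^2\log m)}$ times a polynomial, for all the usual scoring rules. A reduction from counting cliques shows that this exponent is conditionally optimal already for plurality. With voter-dependent costs the problem becomes \#W[1]-hard. Nevertheless, the \emph{cheapest} briberies can be counted for arbitrary costs in time $2^{\poly(m)}$ times a polynomial, also for rules such as Copeland, maximin, STV and Kemeny. The method gives a conditionally tight bound for counting the solutions of 0/1 programs with few constraints as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

How far is a candidate from winning an election? Bribery problems, introduced by Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH09}, measure this distance by the price of changing the votes. In the {\sc Swap Bribery} model of Elkind, Faliszewski, and Slinko~\cite{EFS09}, one pays for each exchange of two adjacent candidates in a vote. The swaps may stand for bribes or campaigning, but also for mistakes made by the voters.

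Many elections have a large number $n$ of voters and a small number $m$ of candidates. Dorn and Schlotter~\cite{DS12} proved that {\sc Swap Bribery} is fixed-parameter tractable (FPT) in $m$ for every rule described by linear inequalities. Their algorithm calls Lenstra's algorithm~\cite{Len83}, is doubly exponential in $m$, and applies to \emph{uniform} costs, that is, costs that do not depend on the voter. Removing these limitations became two of the nine challenges of Bredereck et al.~\cite{Nine14}. Knop, Kouteck\'y, and Mnich~\cite{KKM20a,KKM20b} then handled arbitrary costs using $n$-fold integer programming. Their bounds are single-exponential for many rules, but doubly exponential for Kemeny.

When swaps model noise, one cheap bribery says little, and what matters is how many there are. This number determines the winning probability of a candidate under random swaps, under Mallows noise, and under random completion of partial votes~\cite{BBF10,BH20,BBFN21,HAKW12}. For fixed $m$, dynamic programming computes it in polynomial time, but the degree of the polynomial grows with $m$. Boehmer, Bredereck, Faliszewski, and Niedermeier~\cite{BBFN21} began the parameterized study of the counting problem and left the parameter $m$ open, even for plurality with unit costs. Integer programming does not seem to help here. Its solutions record how many voters cast each ranking, so each of them must be counted with a multinomial weight. Table~\ref{tab:results} lists the earlier results together with ours.

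\begin{table}[t]
\begin{center}
\begin{tabular}{@{}l@{\quad}l@{\quad}l@{\quad}l@{}}
\toprule
Task & Costs and rules & Result & Reference\\
\midrule
decide & uniform & FPT ($m$) & \cite{DS12}\\
decide & arbitrary & FPT ($m$) & \cite{KKM20a,KKM20b}\\
count & unit, plurality & \#P-hard & \cite{BBFN21}\\
count & uniform, scoring rules & {\boldmath$2^{O(m^2\log m)}$} & Thm.~\ref{thm:count}\\
count & uniform, plurality & {\bf\boldmath not $2^{o(m^2\log m)}$} & Thm.~\ref{thm:hard}\\
count & $\kappa$ distinct prices & {\boldmath$(2\kappa)^{\poly(m)}$} & Thm.~\ref{thm:count}\\
count & arbitrary unary, plurality & {\bf\boldmath \#W[1]-hard ($m$)} & Thm.~\ref{thm:hard}\\
count cheapest & arbitrary binary & {\boldmath$2^{\poly(m)}$} & Thm.~\ref{thm:cheapest}\\
\bottomrule
\end{tabular}
\end{center}
\caption{{\sc Swap Bribery} with $m$ candidates; new results are in bold. Polynomial factors are omitted, and the task `count' has a unary budget. The bounds with exponent $\poly(m)$ hold for the succinct rules of Section~\ref{sec:candidates}. The lower bound on the exponent is conditional on the hardness of counting cliques.}
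\label{tab:results}
\end{table}

We answer the question of Boehmer et al., and for uniform costs we find the right dependence on $m$. Under every scoring rule with entries at most $m^{O(m)}$, the successful briberies of each cost can be counted in time $2^{O(m^2\log m)}$ times a polynomial. Reducing the exponent to $o(m^2\log m)$, even for plurality, would allow $k$-cliques in graphs on $N=k^k$ vertices to be counted in time $N^{o(k)}$. For voter-dependent costs, the answer depends on what is counted. Counting the briberies within a budget is \#W[1]-hard, but the cheapest ones can be counted in single-exponential time. For Kemeny, this improves the bound of~\cite{KKM20a} even for the decision problem.

Our main tool computes one coefficient of a product of $n$ polynomials of degree $\Delta$ in $d$ variables. If only $\tau$ of the factors are distinct, it takes time $(2\tau\Delta)^{O(d)}$ times a polynomial, in place of the $(n\Delta)^{O(d)}$ needed to expand the product. Evaluating such coefficients by recurrences is an established idea; see Sontag and Zeilberger~\cite{SZ10} and the holonomic gradient method~\cite{OT15}. The difficulty is that the leading coefficient of a recurrence may vanish. The closest precedent for our remedy is Harvey's deformation recurrence~\cite{Har15}, which reaches coefficients of the powers of one arbitrary polynomial by way of a diagonal form. We also use a diagonal form. We combine it with a grouping of the factors, which keeps $\tau$ out of the exponent. For arbitrary costs we add the Steinitz argument of Eisenbrand and Weismantel~\cite{EW20}.

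Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:coeff} develops the tool just described. The algorithms for elections are in Section~\ref{sec:candidates}, and the lower bounds are in Section~\ref{sec:lower}. Section~\ref{sec:ilp} gives consequences for integer programs and permanents. We close with some open questions.

\section{Preliminaries}\label{sec:prelim}

{\bf Elections.}
An election has a set $C$ of $m\ge2$ candidates and $n\ge1$ voters. Each voter casts a \emph{ranking}, which is a linear order on $C$. A \emph{profile} is a tuple $(\pi_1,\dots,\pi_n)$ of rankings, and a \emph{voting rule} maps each profile to a set of winners. A \emph{scoring rule} is given, for each $m$, by a nonincreasing vector of $m$ nonnegative integers, which we assume to be computable in time $2^{O(m\log m)}$ plus a polynomial in its length. A candidate receives the $i$-th entry for every vote ranking it $i$-th, and the candidates with the largest total win. \emph{Plurality} has the vector $(1,0,\dots,0)$.

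\vspace{4pt}\noindent
{\bf Swap Bribery.}
Each voter $v$ has a price in $\N$ for swapping each ordered pair of candidates. The cheapest way to turn the vote of $v$ into a ranking $\pi$ swaps, once each, exactly the pairs on which the two disagree~\cite{EFS09}. We write $c_v(\pi)$ for the total price of these swaps. Following~\cite{BBFN21}, we identify a \emph{bribery} with the resulting profile $(\pi_1,\dots,\pi_n)$. Its \emph{cost} is $\sum_v c_v(\pi_v)$, and it is \emph{successful} if the preferred candidate $p$ is a winner in it. Let $B_j$ be the number of successful briberies of cost exactly $j$.

\begin{quote}
{\sc \#Swap Bribery}\\
{\bf Given:} An election, a candidate $p$, the prices, and a budget $\beta\in\N$.\\
{\bf Task:} Compute $B_0+B_1+\dots+B_\beta$.
\end{quote}

\noindent
The costs are \emph{uniform} if all voters have the same price list. We denote the length of an instance $I$ by $|I|$.

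\vspace{4pt}\noindent
{\bf Parameterized counting.}
A problem is FPT in a parameter $k$ if it can be solved in time $f(k)|I|^{O(1)}$ for a computable function $f$. Counting the $k$-cliques of a graph is \#W[1]-complete~\cite{FG04}. Our hardness results use Turing reductions from this problem.

\vspace{4pt}\noindent
{\bf Polynomials and geometry.}
Let $[k]=\{1,\dots,k\}$, and let $\e_i$ be the $i$-th unit vector. For $b\in\N^d$ we put $|b|=\sum_i b_i$. The coefficient of $x^b=\prod_i x_i^{b_i}$ in a power series $F$ is written $[x^b]F$; it is zero if $b$ has a negative coordinate. For a polynomial $H$, we let $\|H\|$ be the sum of the absolute values of its coefficients.

We need two standard facts. First, $h$ affine functions on $\R^D$ attain at most $(2h+1)^D$ sign vectors in $\{-,0,+\}^h$. Second, by the Steinitz lemma~\cite{GS80}, vectors in $\R^d$ that have norm at most $\Delta$ and sum to zero can be ordered so that every partial sum has norm at most $d\Delta$. We always use the maximum norm for vectors.

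\section{Computing a single coefficient}\label{sec:coeff}

We begin with the exponential of a polynomial. The algorithm moves a small window of coefficients from the origin to the target. A perturbation ensures that it never divides by zero.

\begin{mylemma}\label{lem:exp}
Let $H\in\Z[z_1,\dots,z_r]$ have no constant term, and let $L_1,\dots,L_r$ be positive integers. Define $\wt(w)=\sum_i w_i/L_i$, and suppose that $\wt(w)<1$ for every monomial $z^w$ of $H$. Then, for $b\in\N^r$, the number $[z^b]\exp(H)$ can be computed in time polynomial in $2^r\prod_iL_i$, $|b|$, and $\log(2+\|H\|)$.
\end{mylemma}

\begin{proof}
Let $H_t=H+t\sum_i z_i^{L_i}$. Since
\[
[z^b]\exp(H_t)=\sum_{j=0}^{|b|}\frac{t^j}{j!}\,[z^b]\Bigl(\Bigl(\sum_i z_i^{L_i}\Bigr)^j\exp(H)\Bigr),
\]
this coefficient is a polynomial in $t$ of degree at most $|b|$. We compute it for $t=1,\dots,|b|+1$ and interpolate to $t=0$.

Fix such a $t$. Write $E(a)=[z^a]\exp(H_t)$ for $a\in\Z^r$, and $H=\sum_w h_wz^w$. Comparing coefficients in $z_i\partial_i\exp(H_t)=(z_i\partial_iH_t)\exp(H_t)$ gives
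\begin{equation}\label{eq:rec}
a_iE(a)=\sum_w w_ih_w\,E(a-w)+tL_i\,E(a-L_i\e_i)
\end{equation}
for every $a\in\Z^r$ and $i\in[r]$.

{\bf The window.}
Let
\[
S=\{u\in\N^r\mid \wt(u)\le r+1\},\qquad S_0=\{u\in\N^r\mid u_i<L_i\text{ for all }i\}.
\]
Note that $S_0\subseteq S$. For $u\in S$ we have $\sum_i\lfloor u_i/L_i\rfloor\le r+1$, and therefore
$|S|\le\binom{2r+1}{r}\prod_iL_i\le4^r\prod_iL_i$.
The \emph{window at $c\in\N^r$} is the list of the values $E(c-u)$ for $u\in S$. The window at $0$ is known: its entry for $u=0$ is $1$, and all other entries are $0$.

Given the window at $c$, we compute the window at $c'=c+\e_i$ in two phases. After $|b|$ such moves we reach the window at $b$, which contains $E(b)$.

{\bf Entries in $S_0$.}
Let $u\in S_0$. If $u_i\ge1$, then $E(c'-u)=E(c-(u-\e_i))$ is in the old window. If $u_i=0$, apply~\eqref{eq:rec} with $a=c'-u$. The factor $a_i=c_i+1$ is nonzero. Every term on the right is a multiple of $E(c-(u+w-\e_i))$ for some monomial $z^w$ of $H_t$ with $w_i\ge1$. The vector $u+w-\e_i$ is nonnegative and has weight less than $r+1$. Hence all these values are in the old window.

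{\bf The other entries.}
We process $u\in S\setminus S_0$ in order of increasing weight. Choose $j$ with $u_j\ge L_j$, and put $u'=u-L_j\e_j$. Equation~\eqref{eq:rec}, for the index $j$ and $a=c'-u'$, reads
\[
tL_j\,E(c'-u)=(c'_j-u'_j)\,E(c'-u')-\sum_w w_jh_w\,E\bigl(c'-(u'+w)\bigr).
\]
The vectors $u'$ and $u'+w$ are nonnegative. Their weight is smaller than that of $u$, because $\wt(u')=\wt(u)-1$ and $\wt(w)<1$. So the right-hand side is already known, and we divide by $tL_j\ne0$.

{\bf Running time.}
The exponents of $H$ lie in $S_0$, so each move takes polynomially many operations in $|S|$. Every stored number is some $E(a)$ with $|a|\le|b|$. As $H_t$ has no constant term, $E(a)=\sum_{j\le|b|}[z^a]H_t^j/j!$. Thus $|b|!\,E(a)$ is an integer of absolute value at most $(|b|+1)!\,\|H_t\|^{|b|}$, and all numbers have polynomial length.
\qed
\end{proof}

To apply the lemma to a product of powers, one could introduce a new variable for each distinct factor. The running time would then be exponential in the number of distinct factors, which can be $m!$ in an election. We avoid this by grouping the factors according to the binary digits of their exponents.

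\begin{theorem}\label{thm:coeff}
Let $P_1,\dots,P_\tau,G\in\Z[x_1,\dots,x_d]$ have total degree at most $\Delta$ and coefficients of at most $\lambda$ bits, where $\tau,\Delta,\lambda\ge1$ and $G(0)=1$. Given $n_1,\dots,n_\tau\in\N$ and $b\in\N^d$, the number
\[
[x^b]\;G^{-1}\prod_{j=1}^{\tau}P_j^{n_j}
\]
can be computed in time $(2\tau\Delta)^{O(d)}(M\lambda)^{O(1)}$, where $M=2+|b|+\sum_jn_j$.
\end{theorem}

\begin{proof}
Let $F=\prod_jP_j^{n_j}$, and first suppose that $G=1$. Let $\ell=\lceil\log_2M\rceil$. For $0\le l<\ell$, let $Q_l$ be the product of those $P_j$ for which the binary digit of $n_j$ with value $2^l$ is one. Then $F=\prod_lQ_l^{2^l}$. Each $Q_l$ has degree at most $\tau\Delta$, so it can be expanded within the claimed time. With new variables $y_0,\dots,y_{\ell-1}$, put $H=\sum_ly_lQ_l(x)$. We have
\[
[x^b]F=\Bigl(\prod_l(2^l)!\Bigr)\cdot\Bigl[x^b\prod_ly_l^{2^l}\Bigr]\exp(H).
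\]

Apply Lemma~\ref{lem:exp} with $L_i=2\tau\Delta+1$ for the $x$-variables and $L_i=2$ for the $y$-variables. Each monomial of $H$ has weight at most $\frac12+\frac{\tau\Delta}{2\tau\Delta+1}<1$. There are $r=d+\ell$ variables, and
\[
2^r\prod_iL_i=4^\ell(4\tau\Delta+2)^d\le4M^2(4\tau\Delta+2)^d.
\]
The target monomial has degree at most $3M$, and $\|H\|\le\ell\,((\Delta+1)^d2^\lambda)^\tau$. This gives the claimed bound.

For general $G$, the series $G-1$ has no constant term. Hence, for every integer $\nu$,
\[
[x^b]G^\nu F=\sum_{j=0}^{|b|}\binom{\nu}{j}[x^b](G-1)^jF.
\]
This is a polynomial in $\nu$ of degree at most $|b|$. We evaluate it at $\nu=0,\dots,|b|$ using the first part, with $G$ as an additional factor. Interpolation then gives its value at $\nu=-1$.
\qed
\end{proof}

\section{Parameterizing with the number of candidates}\label{sec:candidates}

We first put the winning condition into a form suitable for counting. A \emph{test} of \emph{width} $d$ and \emph{height} $\Delta$ consists of a map $a$ from rankings to $\{0,\dots,\Delta\}^d$ and of vectors $\mu\in\{0,\dots,\Delta\}^d$ and $b\in\Z^d$. A profile \emph{passes} the test if there are \emph{slacks} $s_i\in\N$ with
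\begin{equation}\label{eq:test}
\sum_{v=1}^na(\pi_v)+\sum_{i:\,\mu_i>0}s_i\mu_i\e_i=b.
\end{equation}
The slacks are unique if they exist. A row with $\mu_i=0$ is an equation, and a row with $\mu_i=1$ is an inequality. A row with $\mu_i\ge2$ and $b_i\ge n\Delta$ is a congruence. Negative coefficients can be removed by adding a constant to $a$ and $n$ times that constant to $b$. We may assume that $0\le b_i\le(n+1)\Delta$: otherwise either no profile passes, or $b_i$ can be lowered by a multiple of $\mu_i$.

For given $C$, $p$, and $n$, a \emph{description} of a rule is a list of tests such that a profile passes exactly one of them if $p$ wins, and none of them otherwise. A rule is \emph{semilinear} if, for some computable $f$, a description with at most $f(m)$ tests of width and height at most $f(m)$ can be found in time $f(m)n^{O(1)}$. It is \emph{succinct} if this holds with $f(m)=2^{\poly(m)}$ and with tests of width $\poly(m)$.

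\begin{myprop}\label{prop:rules}
(1) A scoring rule with entries at most $\Delta$ has a description by one test of width $m-1$ and height $2\Delta$.\\
(2) Bucklin, Copeland, maximin, Schulze, and Kemeny are succinct. So are STV and ranked pairs with a fixed tie-breaking order.\\
(3) Dodgson, Young, and all rules described by (computable) linear inequalities in the sense of~\cite{DS12} are semilinear.
\end{myprop}

\begin{proof}
For (1), compare the score of each other candidate with that of $p$.

For Bucklin, use one test for each possible winning round, as in~\cite{DS12}. For STV, use one test for each elimination order in which $p$ survives. These tests need at most $2m$ and $m^2$ inequalities, respectively.

For the other rules in (2), let $D=m(m-1)$. Let $\Phi\in\N^D$ record, for each ordered pair of candidates, how many voters prefer the first to the second. The winners can be computed in time $2^{\poly(m)}$ from the signs of $2^{\poly(m)}$ linear forms in $\Phi$ with coefficients in $\{-1,0,1\}$. For Kemeny these forms compare the scores of two rankings, and for the remaining rules they compare two coordinates of $\Phi$.

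The signs of these forms and of the coordinates divide $\R^D_{\ge0}$ into $2^{\poly(m)}$ relatively open cones, called faces. We enumerate the faces by linear programming, adding one form at a time. In each face $F\ne\{0\}$ we choose an integer point $r_F$ with $\poly(m)$ bits. Consider a chain $F_1,\dots,F_j$ of such faces, each lying in the boundary of the next. The vectors $r_{F_1},\dots,r_{F_j}$ are linearly independent, and their strictly positive combinations form a subset of $F_j$. These subsets are the cones of the barycentric subdivision, so they partition $\R^D_{\ge0}\setminus\{0\}$. There are $2^{\poly(m)}$ of them, since $j\le D$. By Cramer's rule, each is defined by $D$ equations and strict inequalities whose integer coefficients have $\poly(m)$ bits. We keep one test for each cone on whose sign vector $p$ wins.

For (3), consider the $m!$ numbers saying how often each ranking is cast. For these rules, the statement that $p$ wins is a formula of Presburger arithmetic in those numbers; for Dodgson and Young see~\cite{KKM18}. By quantifier elimination~\cite{Coo72}, it is equivalent to a Boolean combination of linear inequalities and congruences. We use one test for each winning combination of truth values of the inequalities and residues of the forms in the congruences.
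\qed
\end{proof}

We can now count the briberies of every cost, provided that there are few distinct prices. Uniform costs have at most $m^2$ distinct prices.

\begin{theorem}\label{thm:count}
Suppose that an instance $I$ of {\sc \#Swap Bribery} has at most $\kappa$ distinct prices. Then $B_0,\dots,B_\beta$ can be computed in time $(|I|+\beta)^{O(1)}$ multiplied by\\
(1) $2^{O(m^2\log m)}$, for uniform costs and a scoring rule with entries at most $m^{O(m)}$;\\
(2) $(2\kappa)^{\poly(m)}$, for a succinct rule;\\
(3) a computable function of $m$ and $\kappa$, for a semilinear rule.
\end{theorem}

\begin{proof}
Let $W=(m!)^n+1$, which exceeds the total number of briberies. For a test $(a,\mu,b)$ of width $d$ and height $\Delta$, define
\[
P_v=\sum_{\pi:\,c_v(\pi)\le\beta}W^{c_v(\pi)}x^{a(\pi)},\qquad G=\prod_{i:\,\mu_i>0}\bigl(1-x_i^{\mu_i}\bigr).
\]
Since the slacks are unique, $[x^b]\,G^{-1}\prod_vP_v$ is the sum of $W^{\text{cost}}$ over all briberies that pass the test and pay at most $\beta$ to each voter. Adding these numbers over the tests of a description gives an integer whose lowest $\beta+1$ digits in base $W$ are $B_0,\dots,B_\beta$.

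The polynomial $P_v$ depends only on the vote and the price list of $v$. The number $\tau$ of distinct polynomials $P_v$ is therefore at most $m!\,\kappa^{m^2}$, and at most $m!$ for uniform costs. All the polynomials have degree at most $d\Delta$, and their coefficients have $(|I|+\beta)^{O(1)}$ bits. Also $|b|\le d(n+1)\Delta$. By Theorem~\ref{thm:coeff}, one test takes time $(2\tau d\Delta)^{O(d)}\bigl(m!\,(|I|+\beta)\bigr)^{O(1)}$. The three bounds follow. In case (1) we have $d=m-1$, and both $\tau$ and $\Delta$ are at most $m^{O(m)}$.
\qed
\end{proof}

Part (1) covers plurality, $k$-approval, veto, and Borda. With unit costs we may take $\beta=n\binom m2$, so the problem left open in~\cite{BBFN21} is FPT.

The theorem also yields exact winning probabilities. Suppose that every vote is perturbed independently by Mallows noise with a rational dispersion $\varphi\in(0,1]$. Then $p$ wins with probability
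\[
\Bigl(\sum_jB_j\varphi^j\Bigr)\Big/\prod_{i=1}^m\bigl(1+\varphi+\dots+\varphi^{i-1}\bigr)^n,
\]
where the $B_j$ refer to unit costs. For partial votes, choose any linear extension of each vote, and charge $1$ for comparable pairs and $0$ for the others. Then $\kappa\le2$, and $B_0$ is the number of completions in which $p$ wins.

We turn to arbitrary prices, written in binary. Now all voters may have different polynomials. The idea is that in a cheapest bribery, almost all voters take an option of reduced cost zero, and the sets of such options fall into few classes.

It is convenient to work with a more general \emph{selection problem}. Each of $n$ agents $v$ has an explicitly given nonempty set $O_v$ of options. An option $o\in O_v$ has a vector $a(o)\in\{0,\dots,\Delta\}^d$ and a cost $c_v(o)\in\Z$. A selection of one option per agent is \emph{feasible} if it satisfies~\eqref{eq:test}, with options in place of rankings. For $y\in\R^d$, let $T_v^y$ be the sum of $x^{a(o)}$ over the options $o\in O_v$ that minimize $c_v(o)-y\cdot a(o)$.

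\begin{mylemma}\label{lem:select}
Suppose that for each $y$ there are at most $\zeta$ distinct polynomials among $T_1^y,\dots,T_n^y$. Then the minimum cost of a feasible selection, and the number of selections attaining it, can be computed in time $\zeta^{O(d)}(2d\Delta)^{O(d^2)}$ times a polynomial in the length of the input.
\end{mylemma}

\begin{proof}
Consider the linear relaxation, with variables $\xi_{v,o}\ge0$ and $s_i\ge0$:
\[
\min\sum_{v,o}c_v(o)\xi_{v,o}\quad\text{subject to}\quad\sum_o\xi_{v,o}=1\ \ (v\in[n]),\quad\sum_{v,o}\xi_{v,o}a(o)+\sum_is_i\mu_i\e_i=b.
\]
If it is infeasible, we are done. Otherwise we compute an optimal vertex $(\xi^*,s^*)$, its value $\mathrm{LP}$, and an optimal dual solution. Let $y$ be the part of the dual solution belonging to the last $d$ equations.

The reduced costs $\bar c_v(o)$ and $\bar c_i$ of the variables are nonnegative, and they vanish on the support of $(\xi^*,s^*)$. A feasible selection $(o_v)$ with slacks $s$ has cost
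\begin{equation}\label{eq:reduced}
\mathrm{LP}+\sum_v\bar c_v(o_v)+\sum_i\bar c_is_i.
\end{equation}
Call an option \emph{tight} if its reduced cost is zero. The tight options of $v$ are exactly those that minimize $c_v(o)-y\cdot a(o)$.

{\bf Few options are not tight.}
Let $g=((4d+2)\Delta+1)^d$. We claim that every cheapest selection uses at most $g$ options that are not tight, and has $s_i\le g$ whenever $\bar c_i>0$. The argument adapts that of~\cite{EW20}.

The vertex has at most $n+d$ nonzero coordinates, so at most $d$ agents use more than one option in it. For each agent choose an option $o_v^*$ with $\xi^*_{v,o_v^*}>0$, and put $s_i^\circ=\lfloor s_i^*\rfloor$. These choices satisfy~\eqref{eq:test} up to an error of norm at most $(d+1)\Delta$.

Let $(o_v)$ be a cheapest selection, with slacks $s$. Form a list containing $a(o_v)-a(o_v^*)$ for each agent, and $|s_i-s_i^\circ|$ copies of $\mathrm{sign}(s_i-s_i^\circ)\mu_i\e_i$ for each slack. Each vector has norm at most $\Delta$, and their sum has norm at most $(d+1)\Delta$. Append $d+1$ auxiliary vectors of norm at most $\Delta$ to make the sum zero, apply the Steinitz lemma, and delete the auxiliary vectors. This orders the list so that all partial sums have norm at most $(2d+1)\Delta$. The partial sums are integral, so they take at most $g$ values.

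Call a vector \emph{costly} if it belongs to an agent whose option is not tight, or to a slack with $\bar c_i>0$. In the latter case $s_i^\circ=0$. Suppose that there are more than $g$ costly vectors. Then two partial sums ending in costly vectors coincide, so some segment of the list sums to zero and contains a costly vector. Reset the agents of this segment to $o_v^*$, and move $s_i$ one step towards $s_i^\circ$ for each of its vectors in the segment. The result is feasible, and by~\eqref{eq:reduced} it is strictly cheaper. This contradiction proves the claim.

{\bf Splitting off the costly part.}
Multiply all reduced costs by a common denominator, so that they are integers. With a new variable $w$, let
\[
C_v=\sum_{o\in O_v\text{ not tight}}w^{\bar c_v(o)}x^{a(o)}.
\]
For each polynomial $T$ among the $T_v^y$, let $V_T=\{v\mid T_v^y=T\}$ and $g_T=\min(g,|V_T|)$. Define
\[
R_T=\sum_{j=0}^{g_T}T^{g_T-j}\sum_{U\subseteq V_T,\;|U|=j}\;\prod_{v\in U}C_v.
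\]
Then $R_T\,T^{|V_T|-g_T}$ is the generating function for those choices of the agents in $V_T$ in which at most $g$ options are not tight. Put
\[
R=\prod_TR_T\prod_{i:\,\bar c_i>0}\;\sum_{j=0}^{g}\bigl(w^{\bar c_i}x_i^{\mu_i}\bigr)^j,\qquad
F=\prod_TT^{|V_T|-g_T}\prod_{i:\,\bar c_i=0}\bigl(1-x_i^{\mu_i}\bigr)^{-1},
\]
where $i$ ranges over the indices with $\mu_i>0$.

The polynomial $[x^b]RF\in\N[w]$ counts a set of feasible selections, each once, with the exponent of $w$ recording the reduced cost. By the claim, this set contains all cheapest selections. So the lowest term of $[x^b]RF$ gives the answer, and $[x^b]RF=0$ exactly if no selection is feasible.

{\bf Running time.}
In $\N[w]$ there is no cancellation. The lowest term of a sum or product is thus determined by the lowest terms of the operands. We store only these terms, with their exponents in binary.

The degree of $R$ in each $x_i$ is at most $(\zeta+1)g\Delta$. For all $j\le g_T$, the inner sums in $R_T$ are computed by adding the agents one at a time. We therefore obtain the lowest term of every coefficient $[x^u]R$ with $n\cdot((\zeta+1)g\Delta)^{O(d)}$ operations on numbers of polynomial length. Finally,
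\[
[x^b]RF=\sum_u[x^u]R\cdot[x^{b-u}]F.
\]
The series $F$ does not involve $w$, and its coefficients are nonnegative integers. Theorem~\ref{thm:coeff}, with $\tau\le\zeta$, computes each of them. The bound follows from $g=(2d\Delta)^{O(d)}$.
\qed
\end{proof}

\begin{theorem}\label{thm:cheapest}
For arbitrary prices given in binary, the minimum cost of a successful bribery and the number of successful briberies of that cost can be computed in time $2^{\poly(m)}|I|^{O(1)}$ for every succinct rule. For every semilinear rule, this problem is FPT in $m$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:select} to each test of a description, with the rankings as options. We then add the counts of those tests whose minimum cost is smallest. It remains to bound $\zeta$.

Define $\theta^v\in\R^{m(m-1)}$ as follows. Its entry for the pair $(c,c')$ is the price that $v$ charges for this swap if $v$ ranks $c$ above $c'$, and zero otherwise. Then $c_v(\pi)$ is the sum of the entries $\theta^v_{c,c'}$ over the pairs for which $\pi$ ranks $c'$ above $c$.

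Fix $y$. For two rankings $\pi$ and $\pi'$, the difference between $c_v(\pi)-y\cdot a(\pi)$ and $c_v(\pi')-y\cdot a(\pi')$ is an affine function of $\theta^v$, and this function is the same for all voters. The signs of these at most $(m!)^2$ functions determine $T_v^y$. Hence $\zeta\le(2(m!)^2+1)^{m^2}=2^{\poly(m)}$.
\qed
\end{proof}

A cheapest bribery can be found by fixing the new votes one at a time, which increases $\zeta$ by at most $m!$.

\section{Lower bounds depending on the cost function}\label{sec:lower}

In this section we show that Theorem~\ref{thm:count} is best possible in two respects. The bound on the number of prices cannot be dropped, and the exponent for uniform costs cannot be improved. Both statements concern plurality, for which the decision problem is in P even with arbitrary costs~\cite{EFS09}.

\begin{theorem}\label{thm:hard}
Consider {\sc \#Swap Bribery} for plurality, with the prices and the budget in unary.\\
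(1) The problem is \#W[1]-hard with parameter $m$.\\
(2) Suppose that, for uniform costs, it can be solved in time $2^{o(m^2\log m)}|I|^{O(1)}$. Then the $k$-cliques of a graph on $N=k^k$ vertices can be counted in time $N^{o(k)}$.
\end{theorem}

The first part is essentially a hardness result for permanents of low rank (compare~\cite{Bar96}), which we believe to be known to experts. The main point is the second part. Our encoding of vertices by numbers uses Behrend's convexity idea~\cite{Beh46}, which is common in parameterized reductions.

\begin{proof}
Take a simple graph with vertex set $[N]$ and edge set $E$, and let $2\le k\le N$. Let $X$ be the number of ordered $k$-tuples of pairwise adjacent vertices, that is, $k!$ times the number of $k$-cliques. We compute $X$ in time $N^{O(1)}$ using an oracle for {\sc \#Swap Bribery}. We first express $X$ as a number of tables with given margins. We then simulate the cells of the table by voters, modulo small primes.

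{\bf From cliques to tables.}
Define $\alpha(u)=u+(kN+1)u^2$. For $u_1,\dots,u_k,w\in[N]$ we have
\begin{equation}\label{eq:convex}
\sum_j\alpha(u_j)=k\alpha(w)\quad\Longrightarrow\quad u_1=\dots=u_k=w.
\end{equation}
Indeed, reducing modulo $kN+1$ gives $\sum_ju_j=kw$. Hence $\sum_ju_j^2=kw^2$, and so $\sum_j(u_j-w)^2=0$.

Put
\[
M=k\alpha(N)+1,\qquad T=kM^2,\qquad\delta=(k+1)T+M^2,\qquad D=k\delta.
\]
All these numbers are $N^{O(1)}$. For distinct $i,j\in[k]$, define the sets
\begin{align*}
S_{ij}&=\{T+\alpha(u)+M\alpha(v)\mid u,v\in[N],\ uv\in E\},\\
S_{ii}&=\{T+\alpha(u)+M\alpha(u)\mid u\in[N]\},\\
S_{i0}&=\{T+M^2-k\alpha(w)-Mh\mid w\in[N],\ 0\le h<M\},\\
S_{0j}&=\{T+M^2-h-Mk\alpha(w)\mid w\in[N],\ 0\le h<M\}.
\end{align*}
They are all contained in $[T,T+M^2]$. Let $S_{00}=[D]$. Set $\delta_0=D$ and $\delta_i=\delta$ for $i\in[k]$. A \emph{table} is a matrix $(t_{ij})_{0\le i,j\le k}$ with $t_{ij}\in S_{ij}\cup\{0\}$ in which row $i$ and column $i$ both sum to $\delta_i$, for every $i$. We claim that there are exactly $X$ tables.

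Consider a table. A row or column with index in $[k]$ has no zero entry, since its sum would otherwise be at most $k(T+M^2)<\delta$. So for $i,j\in[k]$ we can write $t_{ij}=T+\alpha(u_{ij})+M\alpha(v_{ij})$, in a unique way. The equation for row $i$ becomes
\[
\sum_j\alpha(u_{ij})+M\sum_j\alpha(v_{ij})=k\alpha(w_i)+Mh
\]
for some $w_i\in[N]$ and some $h$. Comparing the low digits in base $M$ and using~\eqref{eq:convex}, we get $u_{ij}=w_i$ for all $j\in[k]$. In the same way, the high digits in the equation for column $j$ give a vertex $w'_j$ with $v_{ij}=w'_j$ for all $i\in[k]$. The diagonal cells force $w_i=w'_i$. The other cells force $w_1,\dots,w_k$ to be pairwise adjacent.

Conversely, a tuple of pairwise adjacent vertices determines the entries $t_{ij}$ for $i,j\in[k]$, and the margins determine the remaining entries. We have $t_{i0}\in S_{i0}$, taking $w=w_i$ and $h=\sum_j\alpha(w_j)$, and likewise $t_{0j}\in S_{0j}$. Row $0$ and column $0$ both require $t_{00}=\sum_{i,j\in[k]}t_{ij}$, which lies in $[D]$. This proves the claim.

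Let $W_{ij}(\eta)=1+\sum_{t\in S_{ij}}\eta^t$, and let $\Omega=\prod_{i=0}^k(x_iy_i)^{\delta_i}$. Then
\begin{equation}\label{eq:tables}
X=[\Omega]\prod_{i,j=0}^kW_{ij}(x_iy_j).
\end{equation}
Terms of degree greater than $D$ in the factors $W_{ij}$ would not affect this coefficient.

{\bf The voters for a cell.}
The candidates are $a_0,\dots,a_k$, $b_0,\dots,b_k$, $g_1,\dots,g_\ell$, $p$, and $p'$. Every swap not mentioned below has a \emph{prohibitive} price, which we fix later. A \emph{cell voter} for $(i,j)$ has a vote of the form
\[
a_i\succ g_{\sigma(1)}\succ\dots\succ g_{\sigma(\ell)}\succ b_j\succ p\succ(\text{other }a\text{'s})\succ p'\succ(\text{other }b\text{'s}),
\]
where $\sigma$ is a permutation of $[\ell]$. There are $D$ kinds of cell voters, indexed by $s\in[D]$.
\begin{itemize}
\item For (1), let $\ell=0$. A voter of kind $s$ charges $s$ for swapping $a_i$ and $b_j$.
\item For (2), let $\ell$ be least with $\ell!\ge D$, and let the kinds use $D$ distinct permutations $\sigma$. All voters of the election have the same price list. Swapping any $a$-candidate with any $b$-candidate costs $1$, and swapping $g_t$ with any $b$-candidate costs $t$.
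\end{itemize}
Without a prohibitive swap, the only possible change to such a vote is to move $b_j$ upwards. We say that the voter \emph{switches} if $b_j$ reaches the top. There is one way to do this; let $e_s$ be its cost. Let $U_s(z)$ be the sum of $z^{\text{cost}}$ over the remaining possibilities, and put $\rho_s=2^{e_s}U_s(1/2)$.

In case (1), we have $U_s=1$ and $\rho_s=2^s$. In case (2), we have $e_s=1+\binom{\ell+1}2$. Placing $b_j$ directly after the first $t$ of the $g$-candidates costs $e_s-1-\sigma(1)-\dots-\sigma(t)$. Therefore
\[
\rho_s=\sum_{t=0}^{\ell}2^{1+\sigma(1)+\dots+\sigma(t)},
\]
and the binary expansion of this number determines $\sigma$. In both cases, $\rho_1,\dots,\rho_D$ are distinct positive integers with $N^{O(1)}$ bits.

{\bf Factoring modulo a prime.}
Let $q>2D$ be a prime that divides none of the numbers $\rho_s$ and none of the differences $\rho_s-\rho_{s'}$ with $s\ne s'$. We can find integers $0\le\nu_{ijs}<q$ such that
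\begin{equation}\label{eq:factor}
W_{ij}(\eta)=\prod_{s=1}^D(1+\eta/\rho_s)^{\nu_{ijs}}\qquad\text{in }\mathbb{F}_q[\eta]/(\eta^{D+1}).
\end{equation}
To see this, note that $q>D$. The truncated logarithm is therefore an isomorphism from the multiplicative group of elements with constant term $1$ to the additive group of elements with constant term $0$. It turns~\eqref{eq:factor} into $D$ linear equations for $\nu_{ij1},\dots,\nu_{ijD}$, with matrix $\bigl((-1)^{t-1}\rho_s^{-t}/t\bigr)_{t,s\in[D]}$. The residues $\rho_s^{-1}$ are distinct and nonzero, so this is an invertible Vandermonde matrix up to scaling of rows and columns.

{\bf The election.}
For all $i,j,s$, take $\nu_{ijs}$ cell voters of kind $s$ for $(i,j)$. Let $K$ be $D$ plus the number of cell voters. Add \emph{rigid} voters so that the initial scores are $K$ for $p$, $K+\delta_i$ for $a_i$, $K-\delta_j$ for $b_j$, and zero for all other candidates. A rigid voter ranks its favorite first. It continues with $p$, the $a$- and $g$-candidates, $p'$, and the $b$-candidates, omitting the favorite. Any change to such a vote needs a prohibitive swap.

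Let $\beta^*=\sum_{i,j,s}\nu_{ijs}e_s$, and let the prohibitive price be $\beta^*+1$. The briberies of cost at most $\beta^*$ are exactly those without prohibitive swaps. In each of them $p$ has score $K$, and the $2k+2$ candidates $a_i,b_j$ have total score $(2k+2)K$. So $p$ wins if and only if each $a_i$ loses exactly $\delta_i$ points and each $b_j$ gains exactly $\delta_j$ points. It follows that
\[
Z(z):=\sum_{t=0}^{\beta^*}B_tz^t=[\Omega]\prod_{i,j,s}\bigl(U_s(z)+z^{e_s}x_iy_j\bigr)^{\nu_{ijs}}.
\]
We obtain $Z$ by querying the budgets $0,\dots,\beta^*$. At $z=1/2$, the expression in parentheses equals $2^{-e_s}\rho_s(1+x_iy_j/\rho_s)$. Hence~\eqref{eq:tables} and~\eqref{eq:factor} give
\[
Z(1/2)=X\prod_{i,j,s}\bigl(2^{-e_s}\rho_s\bigr)^{\nu_{ijs}}\qquad\text{in }\mathbb{F}_q.
\]
The product is known and nonzero, so we learn $X$ modulo $q$.

{\bf Running time.}
Since $X\le N^k$, any $k\lceil\log_2N\rceil+1$ admissible primes determine $X$ by the Chinese remainder theorem. Only $N^{O(1)}$ primes are excluded, because the product of the $\rho_s$ and their differences has $N^{O(1)}$ bits. So we can take all primes $q$ to be $N^{O(1)}$. The reduction then takes time $N^{O(1)}$, even with unary prices.

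In case (1) there are $m=2k+4$ candidates, which proves \#W[1]-hardness. In case (2) the costs are uniform, and $m=2k+\ell+4=O(k+\log N/\log\log N)$. For $N=k^k$ this is $O(k)$. The assumed algorithm would thus compute $X$ in time $2^{o(k^2\log k)}N^{O(1)}=N^{o(k)}$.
\qed
\end{proof}

\section{Integer programs and permanents}\label{sec:ilp}

Our arguments apply beyond elections. Eisenbrand and Weismantel~\cite{EW20} showed how to find an optimal solution of a 0/1 program with $d$ equations and coefficients at most $\Delta$ in time $(2d\Delta)^{O(d^2)}$ times a polynomial; see also~\cite{RW25}. For counting, dynamic programming takes time $(n\Delta)^{O(d)}$, where $n$ is the number of variables. Dadush et al.~\cite{DDHSW26} obtain a bound of this form for variables without upper bounds. For 0/1 variables, we can remove $n$ from the base of the exponential.

\begin{theorem}\label{thm:ilp}
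Let $A\in\{-\Delta,\dots,\Delta\}^{d\times n}$ and $b\in\Z^d$.\\
(1) The solutions $\xi\in\{0,1\}^n$ of $A\xi=b$ can be counted in time $(2\Delta)^{O(d^2)}|I|^{O(1)}$.\\
(2) The solutions minimizing a given linear function can be counted in time $(2d\Delta)^{O(d^2)}|I|^{O(1)}$.\\
(3) If (1) can be done in time $2^{o(d^2)}|I|^{O(1)}$ for $\Delta=1$, then the cliques of size $\lceil\log_2N\rceil$ in a graph on $N$ vertices can be counted in time $N^{o(\log N)}$.
\end{theorem}

\begin{proof}
Regard a column $A_j$ as an agent with the two options $0$ and $A_j$, and add $\Delta$ to all coordinates of both. There are at most $(2\Delta+1)^d$ distinct columns. So (1) follows from Theorem~\ref{thm:coeff}, and (2) follows from Lemma~\ref{lem:select} with $\zeta\le3(2\Delta+1)^d$.

For (3), use the reduction for Theorem~\ref{thm:hard}(1). It suffices to compute each $B_t$ modulo $q$. Give every cell voter $v$ a 0/1 variable $\xi_v$ saying whether it switches, and let $s_v$ be its kind. Then $B_t$ counts the solutions of the $2k+2$ margin equations together with $\sum_vs_v\xi_v=t$. Exactly $2D$ voters switch, so we only need $t\le2D^2$.

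Let $L$ be least with $2^L>2D^2$. We replace the last equation by binary addition with carries:
\[
\sum_v\mathrm{bit}_l(s_v)\,\xi_v+\gamma_l-\gamma_{l+1}-\gamma'_{l+1}=\mathrm{bit}_l(t)\quad(0\le l<L),\qquad\gamma_l=\gamma'_l\quad(0<l<L),
\]
where $\gamma_0=\gamma_L=\gamma'_L=0$. For each solution $\xi$ the carries are unique, and they lie between $0$ and $2D\le q-1$. Replace each carry variable by a sum of $q-1$ new 0/1 variables. Each solution $\xi$ is now counted $\prod_l\binom{q-1}{\gamma_l}^2\equiv1\pmod q$ times. The new system has entries in $\{-1,0,1\}$, has $N^{O(1)}$ variables, and has $O(k+\log N)$ equations. Taking $k=\lceil\log_2N\rceil$ proves the statement.
\qed
\end{proof}

Similarly, take an integer $m\times m$ matrix $A$, repeat its $i$-th row $r_i$ times, and repeat its $j$-th column $c_j$ times, where $|r|=|c|=n$. The permanent of the resulting matrix is
\[
\prod_ir_i!\,\prod_jc_j!\cdot[x^ry^c]\exp\Bigl(\sum_{i,j}A_{ij}x_iy_j\Bigr).
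\]
By Lemma~\ref{lem:exp} with all $L_i=3$, it can be computed in time $2^{O(m)}$ times a polynomial in $n$ and the length of $A$.

\section{Conclusion}\label{sec:conclusion}

With few candidates, successful swap briberies can be counted exactly in single-exponential time whenever the number of distinct prices is bounded. For uniform costs and the usual scoring rules the exponent is $O(m^2\log m)$, and this is optimal for plurality unless cliques can be counted much faster than by enumeration. For decision, the restriction to uniform costs in~\cite{DS12} turned out to be unnecessary. For counting, some restriction on the prices is needed, unless we ask only for the cheapest briberies.

Several questions remain. Our lower bound for uniform costs uses about $m$ different prices. Can the exponent be improved when all swaps cost the same? The bound of Theorem~\ref{thm:count} is polynomial in the value of the budget, and we do not know whether the problem stays FPT for uniform costs written in binary. For Kemeny, and in Theorem~\ref{thm:cheapest}, the best possible polynomial in the exponent is open.

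Finally, we have not tried to optimize the polynomial factors, and our algorithms use space exponential in $m$. It would be interesting to see whether a version of the window recurrence can replace sampling in robustness studies such as~\cite{BBFN21}.

\end{document}
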